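\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathcal{A}}

\title{Doubling suffices for the wrong direction of Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that, given a random variable~$X$, a Las Vegas algorithm~$\A$ takes~$e^X$ steps in expectation.
Zamir proved that a complete run of~$\A$ can be obtained in expected time~$O\left(e^{\E[X]}\right)$ while knowing nothing about~$X$.
We show that it is enough to restart~$\A$ with the time limits~$1,2,4,8,\ldots$
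The proof is a few lines long, and rests on the inequalities~$p\leq e^{p-1}$ and~$2<e$.
\end{abstract}

\section{Introduction}

Let~$\A$ be a \emph{Las Vegas} algorithm, so that its answer is always correct and its running time~$T$ is random.
Suppose that~$\E[T\mid X]=e^X$ for some random variable~$X$.
Running~$\A$ to completion then costs~$\E[e^X]$ in expectation.
Jensen's inequality bounds this cost by~$e^{\E[X]}$ from \emph{below}, and the gap can be arbitrarily large.
Zamir~\cite{zamir} showed that restarts close the gap: a single strategy, independent of~$\A$ and of~$X$, completes a run in expected time~$O\left(e^{\E[X]}\right)$.
We give a short proof of his theorem, with an explicit constant.

\begin{theorem}\label{mainthm}
There is an algorithm that, given only a Las Vegas algorithm~$\A$, carries out a complete run of~$\A$ and has the following guarantee.
For every random variable~$X$ such that the running time~$T$ of~$\A$ satisfies~$\E[T\mid X]=e^X$, the expected number of steps it spends is at most~$20\,e^{\E[X]}$.
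\end{theorem}

Taking~$X=\ln T$ shows that, up to a constant factor, any Las Vegas algorithm can be executed in the geometric mean of its running time.

As in~\cite{zamir}, we use \emph{truncated evaluations}, which are runs of~$\A$ that are abandoned when a prescribed threshold on the number of steps is reached.
Sequences of such evaluations were studied by Alt, Guibas, Mehlhorn, Karp and Wigderson~\cite{alt}, and by Luby, Sinclair and Zuckerman~\cite{luby}, whose universal sequence is optimal up to a logarithmic factor.
The difficulty in Theorem~\ref{mainthm} is that no such factor may be lost.

We know of two earlier proofs of the~$O\left(e^{\E[X]}\right)$ bound.
Zamir~\cite{zamir} starts from an upper bound~$E$ on~$\E[X]$, obtains~$\Theta(\log^\star E)$ thresholds by iterating~$x\mapsto 3\ln x$, and repeats each of them a carefully chosen number of times.
An induction on conditional expectations shows that one of the thresholds is good, and an outer loop searches for~$E$.
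Scaman~\cite{scaman} derives the bound from a more general result.
He gives, for each~$q$, a geometric sequence of thresholds that competes with the~$q$-quantile of~$T$.
He then interleaves infinitely many of these sequences at random, analyzes the interleaving with a martingale, and compares the resulting infimum over quantiles with generalized means of~$T$.

We use just one geometric sequence, the powers of two.
The strategy itself is old.
Geometric restarts were proposed for combinatorial search by Walsh~\cite{walsh}, and Wu~\cite{wu} showed that they remove Pareto tails.
The closest analyses to ours are those of Scaman~\cite[Theorem~1]{scaman} and of Ashur and Har-Peled~\cite{ashur}, which bound the cost of one geometric sequence in terms of one fixed quantile of~$T$.
In particular, our expression for the expected cost and its split into two geometric series also appear in~\cite{scaman}.
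A fixed quantile cannot give Theorem~\ref{mainthm}, however: if~$T$ is~$1$ with probability~$q/2$ and~$N$ otherwise, then its~$q$-quantile is~$N$ while its geometric mean is~$N^{1-q/2}$.

Our contribution is the observation that there is no need to locate a good threshold or quantile.
The failure probabilities of the thresholds~$1,2,4,\ldots$ \emph{sum} to the expectation of~$\lceil\log_2 T\rceil$, and a bound on their sum gives a bound on their product.
To our knowledge, it has not been noticed before that doubling achieves Zamir's bound.

\subsection{Preliminaries}
We write~$\log$ for the logarithm in base~$2$ and~$\ln$ for the logarithm in base~$e$.
The model is that of~\cite{luby,zamir}.
Every evaluation of~$\A$ uses fresh randomness, so different evaluations correspond to independent copies of~$(X,T)$.
An evaluation with threshold~$t$ \emph{fails} if~$T>t$, and it costs at most~$t$ steps.
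A run takes at least one step, so~$T\geq 1$ and~$X\geq 0$.
We assume that~$\E[X]<\infty$, as otherwise the bound is vacuous.

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}
The algorithm doubles its threshold after every failure.

\begin{algorithm}[H]
\caption{}\label{alg}
\begin{algorithmic}[1]
\Require{$\A$.}
\For{$n=0,1,2,\ldots$}
\State Start a fresh run of~$\A$ and allow it~$2^n$ steps.
\State If the run finished, \Return its output.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{doubling}
If~$\E[\log T]<\infty$, then the expected cost of Algorithm~\ref{alg} is at most~$20\cdot 2^{\E[\log T]}$.
\end{lemma}
\begin{proof}
Let~$p_k:=\Pr\left(T>2^k\right)$ and~$m:=\lceil \E[\log T]\rceil+1$.
Exactly~$\lceil\log T\rceil$ integers~$k\geq 0$ satisfy~$T>2^k$, so
$$
\sum_{k\geq 0}p_k=\E\big[\lceil\log T\rceil\big]\leq m.
$$
Iteration~$n$ is reached exactly when iterations~$0,\ldots,n-1$ all fail.
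By independence and the inequality~$p\leq e^{p-1}$, this has probability
\begin{equation}\label{reach}
\prod_{k<n}p_k\;\leq\;\exp\Big(\sum_{k<n}(p_k-1)\Big)\;\leq\; e^{m-n}.
\end{equation}
Iteration~$n$ costs at most~$2^n$. Since~$2<e$, the expected total cost is at most
\[
\sum_{n<m}2^n+\sum_{n\geq m}2^n e^{m-n}
\;\leq\; 2^m\left(1+\frac{1}{1-2/e}\right)
\;\leq\; 5\cdot 2^m
\;\leq\; 20\cdot 2^{\E[\log T]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The logarithm is concave, so~$\E[\log T\mid X]\leq\log\E[T\mid X]=X\log e$.
Taking expectations gives~$2^{\E[\log T]}\leq e^{\E[X]}$, and Lemma~\ref{doubling} applies.
\end{proof}

\section{Conclusions and Open Problems}
Zamir's bound is attained by plain doubling, because beyond iteration~$\E[\log T]$ the cost of an iteration grows by a factor of~$2$ while our bound on the probability of reaching it shrinks by a factor of~$e$.
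We did not optimize the constant~$20$, and we leave open the best constant that a strategy independent of~$\A$ can achieve.

Doubling does not inherit the other guarantees of~\cite{luby,scaman}.
For instance, if~$\A$ stops after one step with probability~$\frac14$ and otherwise runs forever, then their universal strategies take constant expected time, whereas both~$\E[\log T]$ and the expected cost of Algorithm~\ref{alg} are infinite.

We end with two remarks, neither of which is needed for Theorem~\ref{mainthm}.

\subsection{Changing the ratio}
For any fixed~$1<b<e$, the argument of Section~\ref{sec:proof} with logarithms in base~$b$ shows that the thresholds~$1,b,b^2,\ldots$ also cost~$O\left(e^{\E[X]}\right)$.
The appearance of~$e$ is not an artifact of the proof: tripling, for example, does not work.

\begin{claim}
For any fixed~$b>e$, the expected cost of the thresholds~$1,b,b^2,\ldots$ is not~$O\left(e^{\E[X]}\right)$.
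\end{claim}
\begin{proof}
Let~$T$ be~$\lceil b^n\rceil$ with probability~$p:=1/\ln b$ and~$1$ otherwise, and let~$X:=\ln T$.
Then~$e^{\E[X]}=\lceil b^n\rceil^p\leq 2e^n$.
With probability~$p^n$ the first~$n$ evaluations all fail, and the last of them costs~$\lfloor b^{n-1}\rfloor$.
The expected cost is therefore~$\Omega\left((b/\ln b)^n\right)$ as~$n\to\infty$, and~$b/\ln b>e$.
\end{proof}

\subsection{Using the mean deviation}
Zamir~\cite{zamir} remarks that a better running time is possible when the mean deviation~$D:=\E\big[|X-\E[X]|\big]$ is large.
Algorithm~\ref{alg} obtains such an improvement with no modification.

\begin{claim}
The expected cost of Algorithm~\ref{alg} is~$O\left(e^{\E[X]-D/16}\right)$.
\end{claim}
\begin{proof}
Write~$z_+:=\max(z,0)$ and~$Y:=X\log e$.
By~\eqref{reach}, iteration~$n$ is reached with probability at most~$e^{-g_n}$, where
$$
g_n:=\sum_{k<n}(1-p_k)=\E\big[(n-\lceil\log T\rceil)_+\big]\geq\E\big[(n-1-Y)_+\big].
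$$
The last step uses~$\E[\log T\mid X]\leq Y$ and the fact that~$z_+$ is convex and non-decreasing.
Put~$s:=n-1-\E[Y]$.
Convexity gives~$g_n\geq s_+$, and we also have~$g_n\geq\E\big[(\E[Y]-Y)_+\big]-|s|\geq D/2-|s|$.
Averaging these two bounds with weights~$\frac78$ and~$\frac18$, we get
$$
2^ne^{-g_n}\;\leq\; 2e^{\E[X]-D/16}\cdot 2^s e^{(|s|-7s_+)/8}\;\leq\; 2e^{\E[X]-D/16}\cdot 0.95^{|s|},
$$
since both~$2e^{-3/4}$ and~$e^{1/8}/2$ are below~$0.95$.
Summing over~$n$ proves the claim.
\end{proof}

\end{document}
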